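# On Multiplicative Matrix Equations: three factors in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equation $A^xB^yC^z=D$, where $A,B,C,D$ are square matrices over algebraic numbers and the exponents are unknown. Equations with one or two factors are known to be decidable. With three factors and $D$ equal to the zero matrix, the problem is equivalent to the open Skolem problem.

In this paper we prove that the equation is decidable for every nonsingular $D$, in every dimension, with no commutativity assumption and no oracle. For nonsingular factors we compute all integer solutions. They form a finite union of cosets and exponential curves. We also solve equations in any number of unknowns whose factors form three blocks of commuting diagonalisable matrices. The proofs use Baker's theorem to show that a large solution forces the equation to split into a direct sum.

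These results mark a boundary. Four nonsingular factors are already Skolem-hard, and three commuting blocks are undecidable without diagonalisability. We also answer a question of Bell, Potapov and Semukhin by deciding $A^jB^mC^nD^\ell=\mathbf O$ for all $2\times2$ matrices over algebraic numbers.

**Keywords:** matrix equations, mortality problem, Skolem's problem, knapsack problem, Baker's theorem.

## 1 Introduction

Most reachability questions about matrix semigroups are undecidable. A standard example is the Mortality Problem, which asks whether some product of given matrices is zero. Paterson proved it undecidable for $3\times3$ integer matrices in 1970 [18], and Quartz, Shevchenko, De Sterck and Liu have recently done the same in dimension two [19].

One way to look for decidable cases is to fix the order of the factors. This leads to *multiplicative matrix equations*: given $k\times k$ matrices $A_1,\dots,A_t$ and $D$, decide whether
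$$A_1^{x_1}A_2^{x_2}\cdots A_t^{x_t}=D$$
has a solution in nonnegative integers. For nonsingular matrices this is the knapsack problem [17] in linear groups.

Kannan and Lipton solved the case $t=1$ [11]. Cai, Lipton and Zalcstein solved the case of two commuting matrices [7], and Babai, Beals, Cai, Ivanyos and Luks extended this to any number of commuting matrices [1]. In 2008, Bell, Halava, Harju, Karhumäki and Potapov removed the commutativity assumption for $t=2$ and proved that the general problem is undecidable [3]. For three or more non-commuting factors, algorithms are known in special families, such as nonsingular $2\times2$ integer matrices [9] and the discrete Heisenberg group [12].

The closest earlier work is by Bell, Potapov and Semukhin [4]. They proved that the case $t=3$ with zero target, the *ABC-Z problem*, is Turing equivalent to the Skolem problem for linear recurrence sequences. That problem is still open from depth five onwards [15]. They also showed that the case $t=4$ with zero target, the *ABCD-Z problem*, is decidable for upper-triangular $2\times2$ rational matrices, and they left arbitrary $2\times2$ matrices open.

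In this paper we study three factors with a nonsingular target, which we call the *ABC-D problem*. We prove that it is decidable in every dimension over algebraic numbers, and we give a computable description of its solutions (Theorem 11 and Corollary 12). To our knowledge, this is the first unconditional algorithm for three arbitrary factors in arbitrary dimension. Each factor may also be replaced by a block of commuting matrices, provided all the matrices in the blocks are diagonalisable (Theorem 13). In that setting Laurent's theorem [13] already implies that the solutions form finitely many cosets, and it was applied to such products in [8]. However, Laurent's theorem gives no way to find the cosets.

A single entry of the equation is an exponential equation with many terms, for which effective methods are not known in general. We therefore work with invariant subspaces instead of entries. Suppose that $C^z$ has a large gap between its eigenvalues in some absolute value. We show that $A^x$ must then move a fixed point of a projective space extremely close to another fixed point. Baker's theorem turns this approximation into an equality, which gives an invariant subspace of $A$. Combining all absolute values, we split the whole equation into a direct sum. The use of exterior powers to isolate a dominant eigenvalue is familiar from Tits [20]. Bilu [5] and Levin [14] applied Baker's theorem to integral points in a similar way, by finding units that are close to constants.

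In Section 5 we decide the ABCD-Z problem for all $2\times2$ matrices over algebraic numbers. In Section 6 we show that a fourth nonsingular factor brings back the Skolem problem, and that Theorem 13 fails without diagonalisability. We give no complexity bounds, and we do not settle the Skolem problem or the ABCD-Z problem in higher dimensions.

## 2 Preliminaries

We write $\mathbb N=\{0,1,2,\dots\}$, and $\mathbf I$ and $\mathbf O$ denote the identity and zero matrices. All matrices have algebraic entries. A *coset* in $\mathbb Z^r$ is a translate of a subgroup, and its *rank* is the rank of that subgroup. Single points are cosets of rank zero.

Let $K$ be a number field of degree $d$. For a place $v$ of $K$, let $|\cdot|_v$ be the corresponding extension of the usual or a $p$-adic absolute value. Let $S$ be a finite set of places that contains the archimedean ones. An element $\xi\in K$ is an *$S$-integer* if $|\xi|_v\le1$ for all $v\notin S$, and an *$S$-unit* if $|\xi|_v=1$ for all $v\notin S$.

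We denote by $h$ the absolute logarithmic height. We use the following standard facts, where $\xi,\eta\in K$ are nonzero; see [6].

- **(H1)** We have $h(\xi\eta)\le h(\xi)+h(\eta)$ and $h(\xi^n)=|n|h(\xi)$. The height of $\xi$ is zero only if $\xi$ is a root of unity. The elements of $K$ of bounded height form a finite computable set.
- **(H2)** We have $\bigl|\log|\xi|_v\bigr|\le d\,h(\xi)$ for every $v$. If $\xi$ is an $S$-unit, then $\log|\xi|_v\ge h(\xi)/|S|$ for some $v\in S$.
- **(H3)** If $f\in K(X)$ is fixed and the integer $n$ is not a pole of $f$, then $h(f(n))=\deg f\cdot\log\max(1,|n|)+O(1)$. The implied constant is computable, and constant functions have degree zero.

We need two results from transcendence theory. The first is the usual lower bound for linear forms in complex [2] and $p$-adic [21] logarithms; see also [10, Section 3.2]. The form below is obtained by writing $\eta$ in terms of fixed generators of the group of $S$-units, with exponents of size $O(1+h(\eta))$.

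**Theorem 1 (Baker's theorem).** *Given $K$, $S$, a place $v$ and a nonzero $\xi\in K$, one can compute $\kappa_0$ such that every $S$-unit $\eta\ne\xi$ satisfies $|\eta-\xi|_v\ge(2+h(\eta))^{-\kappa_0}$.*

**Theorem 2 (Unit equations [10, Chapter 4]).** *Given nonzero $e_1,e_2,e_3\in K$, the equation $e_1\xi+e_2\eta=e_3$ has finitely many solutions in $S$-units $\xi,\eta$, and they can be computed.*

We also use the solution of the commutative case.

**Theorem 3 ([1]).** *Given commuting nonsingular matrices $M_1,\dots,M_r$ and a matrix $M$, one can compute the set of $\mathbf n\in\mathbb Z^r$ with $M_1^{n_1}\cdots M_r^{n_r}=M$. It is empty or a coset.*

A product of powers of commuting nonsingular matrices is the same thing as a homomorphism $a:\mathbb Z^r\to\mathrm{GL}(k,K)$. Suppose that $K$ contains all its eigenvalues. Then $K^k$ is the direct sum of the *primary components* of $a$, that is, of its joint generalised eigenspaces. They are indexed by distinct homomorphisms $\alpha:\mathbb Z^r\to K^*$, which we call the *characters* of $a$. On the component of $\alpha$ we have $a(\mathbf n)=\alpha(\mathbf n)a_u(\mathbf n)$, where the subscript $u$ denotes the unipotent part. A subspace is *invariant under $a$* if it is invariant under every $a(\mathbf n)$.

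For a unipotent matrix $U$, the power $U^y=\exp(y\log U)$ is polynomial in $y$ and is defined for all $y\in K$.

The next proposition is essentially the two-factor result of [3].

**Proposition 4.** *Given homomorphisms $a,c:\mathbb Z^r\to\mathrm{GL}(k,K)$ and matrices $T,T'$, one can compute the set of $\mathbf n$ with $a(\mathbf n)Tc(\mathbf n)=T'$. It is empty or a coset.*

*Proof.* The operators $X\mapsto a(\mathbf n)Xc(\mathbf n)$ span a commutative algebra $\mathcal R$. If $T'\notin\mathcal RT$, there is no solution. Otherwise find $g\in\mathcal R$ with $gT=T'$. An element of $\mathcal R$ sends $T$ to $T'$ exactly when it agrees with $g$ on the subspace $\mathcal RT$. Apply Theorem 3 on this subspace. ∎

**Proposition 5.** *Let $A$ and $C$ be unipotent and let $T\ne\mathbf O$.*

1. *One can compute a linear functional $\ell$ such that $\ell(A^xTC^z)=1$ for all $x,z\in K$.*
2. *If $T$ is nonsingular and $A$ does not commute with $TCT^{-1}$, then $x$ and $z$ are computable polynomial functions of the entries of $A^xTC^z$.*

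*Proof.* Let $L$ be left multiplication by $\log A$, and let $R$ be right multiplication by $\log C$. These operators commute and generate a nilpotent ideal $\mathfrak m$ of the algebra $\mathcal R=K[L,R]$. We have
$$A^xTC^z=\exp(xL+zR)\,T\in T+\mathfrak mT.$$
Since $1-g$ is invertible for every $g\in\mathfrak m$, the matrix $T$ is not in $\mathfrak mT$. For (1), take $\ell$ with $\ell(T)=1$ that vanishes on $\mathfrak mT$.

For (2), identify $\mathcal RT$ with the quotient of $\mathcal R$ by the annihilator of $T$. In this algebra, $A^xTC^z$ is the exponential of the nilpotent element $x\,LT+z\,RT$. The logarithm series is finite, so this element is a polynomial function of $A^xTC^z$. Finally, $LT$ and $RT$ are linearly independent, since otherwise $\log A$ and $T(\log C)T^{-1}$ would commute. ∎

## 3 Cosets and exponential curves

With two factors, the solutions form a coset. With three factors this is no longer true. For example,
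$$\begin{pmatrix}1/2&0\\0&1\end{pmatrix}^{x}\begin{pmatrix}1&1\\0&1\end{pmatrix}^{y}\begin{pmatrix}2&0\\0&1\end{pmatrix}^{z}=\begin{pmatrix}1&1\\0&1\end{pmatrix}$$
holds exactly when $x=z$ and $y=2^x$. We will see that cosets and curves of this kind account for all solutions.

**Definition 6.** An *exponential curve* is a subset of $\mathbb Z^3$ of the form
$$\{\mathbf p+t\mathbf q+\lambda^t\mathbf r:t\in\mathbb N\},$$
where $\lambda\ge2$ is an integer, $\mathbf p,\mathbf q,\mathbf r\in\mathbb Q^3$, and $\mathbf q,\mathbf r$ are linearly independent. A set is *admissible* if it is a finite union of cosets and exponential curves.

**Lemma 7.** *The intersection of two admissible sets is admissible and can be computed. It is decidable whether an admissible set meets $\mathbb N^3$.*

*Proof.* Two cosets are intersected by linear algebra over $\mathbb Z$. For the other cases, note that restricting the parameter of a curve to an ultimately periodic set gives an admissible set.

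A coset is defined by linear equations and congruences. On a curve, each equation takes the form $e_0+e_1t+e_2\lambda^t=0$, so it holds for all $t$ or on a computable finite set. Each congruence holds on a computable ultimately periodic set. This deals with a coset and a curve.

For two curves we must solve
$$\mathbf p+t\mathbf q+\lambda^t\mathbf r=\mathbf p'+t'\mathbf q'+\mu^{t'}\mathbf r'.$$
If $\mathbf r$ and $\mathbf r'$ are independent, then both $\lambda^t$ and $\mu^{t'}$ are $O(1+t+t')$, which bounds $t$ and $t'$. If they are parallel, apply a functional that vanishes on them but not on $\mathbf q'$. This gives $t'=f_0+f_1t$ with rational $f_0,f_1$. If $f_1\le0$, then $t'$ is bounded, and so is $t$. If $f_1>0$, the condition $t'\in\mathbb N$ is ultimately periodic in $t$. Each coordinate then gives an equation
$$e_0+e_1t+e_2\lambda^t+e_3(\mu^{f_1})^t=0$$
with real algebraic coefficients. By comparing growth rates, it holds for all $t$ or on a computable finite set.

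Whether a coset meets $\mathbb N^3$ is a question of integer programming. On a curve, every coordinate has constant sign beyond a computable value of $t$. ∎

## 4 The ABC-D problem

**Problem 8 (ABC-D).** *Given $k\times k$ matrices $A,B,C$ and a nonsingular matrix $D$ over algebraic numbers, decide whether $A^xB^yC^z=D$ for some $x,y,z\in\mathbb N$.*

A singular factor must have exponent zero, so we may assume that $A,B,C$ are nonsingular. To prove both main theorems together, we consider equations
$$a(\mathbf n)\,b(\mathbf n)\,c(\mathbf n)=D,\qquad\mathbf n\in\mathbb Z^r,\tag{1}$$
where $a,b,c:\mathbb Z^r\to\mathrm{GL}(k,K)$ are homomorphisms of one of two types.

- *Cyclic type:* $\mathbf n=(x,y,z)$, and the three factors are $A^x$, $B^y$ and $C^z$.
- *Diagonalisable type:* $r$ is arbitrary, and all values of $a$, $b$ and $c$ are diagonalisable.

We choose $K$ and $S$ so that all entries lie in $K$ and all eigenvalues of the factors are $S$-units of $K$.

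Equation (1) is equivalent to its *rotation* and to its *reversal*,
$$b\cdot c\cdot(D^{-1}aD)=D\qquad\text{and}\qquad b^{-1}\cdot a^{-1}\cdot(Dc^{-1}D^{-1})=D^{-1}.$$
Both have the same type as (1), up to renaming the unknowns. We can also *restrict* (1) to a coset. Put $\mathbf n=\mathbf n_0+\mathbf m$, and let $a_0,b_0,c_0$ be the values of $a,b,c$ at $\mathbf n_0$. Then (1) becomes
$$a(\mathbf m)\cdot b(\mathbf m)\cdot\bigl(b_0c(\mathbf m)b_0^{-1}\bigr)=a_0^{-1}Dc_0^{-1}b_0^{-1}.$$

We call (1) *non-degenerate* if the eigenvalues of all values of $a,b,c$ generate a torsion-free group. Let $w$ be the number of roots of unity in $K$. The nonzero $w$-th powers in $K$ form a torsion-free group. Hence restriction to the cosets of $w\mathbb Z^r$ reduces (1) to finitely many non-degenerate equations of the same type.

The *spread* $\sigma(\mathbf n)$ is the largest height of a quotient of two eigenvalues of the same factor $a(\mathbf n)$, $b(\mathbf n)$ or $c(\mathbf n)$. The *size* of $\mathbf n$ is
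$$H=\begin{cases}2+\max(|x|,|y|,|z|)&\text{for the cyclic type,}\\2+\sigma(\mathbf n)&\text{for the diagonalisable type.}\end{cases}$$
In both cases $\sigma(\mathbf n)=O(H)$. Rotation and reversal change neither the spread nor the size.

A subset of $\mathbb Z^r$ is *thin* if it is a finite union of cosets of rank less than $r$. For the cyclic type we require each of these cosets to be a plane on which one of $x,y,z$ is constant.

For a set $I$ of characters of $c$, let $V_I$ be the sum of their primary components. The following lemma is the main step of the proof.

**Lemma 9.** *For a non-degenerate equation (1), one can compute $\kappa>0$ and a thin set $E$ with the following property. Let $\mathbf n\notin E$ be a solution of size $H$, and let $v\in S$. Suppose that the characters of $c$ are partitioned into nonempty sets $I$ and $J$ such that*
$$|\gamma(\mathbf n)|_v\ge H^{\kappa}\,|\gamma'(\mathbf n)|_v\qquad\text{for all }\gamma\in I,\ \gamma'\in J.\tag{2}$$
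*Then $DV_J$ is invariant under $a$, and $V_I$ is invariant under $b$.*

*Proof.* It suffices to prove the first assertion. Indeed, the third factor of the reversed equation has the character $\gamma^{-1}$ on $DV_{\{\gamma\}}$. The first assertion for that equation therefore says that $D^{-1}(DV_I)=V_I$ is invariant under $b^{-1}$.

There are finitely many choices of $v$, $I$ and $J$, so we may fix them. All implied constants below are computable and independent of $\mathbf n$ and $\kappa$. We write $\varepsilon$ for any scalar, vector or matrix whose entries have $v$-absolute value at most $H^{O(1)-\kappa}$. Since $H\ge2$, constant factors are absorbed by this notation. We will increase $\kappa$ and enlarge $E$ finitely many times.

**Step 1: an approximate equation for $a$ alone.** Let $s=\dim V_J$, and let a hat denote the induced action on $\bigwedge^sK^k$. Choose a vector $\mathbf w$ spanning $\bigwedge^sV_J$, and put $\mathbf p=\hat D\mathbf w$. The subspace $DV_J$ is invariant under $a$ exactly when the line $K\mathbf p$ is invariant under $\hat a$.

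Let $\varphi$ be the functional with $\varphi(\mathbf w)=1$ and
$$\ker\varphi=\bigoplus_{j\ge1}\ \textstyle\bigwedge^{s-j}V_J\otimes\bigwedge^jV_I.$$
Both $K\mathbf w$ and $\ker\varphi$ are invariant under $\hat c$. Let $\theta$ be the eigenvalue of $\hat c(\mathbf n)^{-1}$ on $\mathbf w$. Each of its eigenvalues on $\ker\varphi$ equals $\theta$ times a nonempty product of quotients $\gamma'(\mathbf n)/\gamma(\mathbf n)$ with $\gamma\in I$ and $\gamma'\in J$. Its unipotent part is the identity or is polynomial in $z$. Hence (2) gives
$$\hat c(\mathbf n)^{-1}=\theta\,(\mathbf w\varphi+\varepsilon),$$
where $\mathbf w\varphi$ is the map $\mathbf x\mapsto\varphi(\mathbf x)\mathbf w$.

Fix a vector $\mathbf e$ that lies in one primary component of $\hat b$ and has $\varphi(\mathbf e)\ne0$. Put $\mathbf e'=\hat b_u(\mathbf n)^{-1}\mathbf e$, so that $\hat b(\mathbf n)\mathbf e'$ is a nonzero multiple of $\mathbf e$. For the diagonalisable type, $\mathbf e'=\mathbf e$. For the cyclic type, $\varphi(\mathbf e')$ is a polynomial in $y$ with nonzero constant term, and we add to $E$ the planes given by its integer roots. In both cases, (H2) and (H3) show that $|\varphi(\mathbf e')|_v\ge H^{-O(1)}$ and that the entries of $\mathbf e'$ have absolute value at most $H^{O(1)}$.

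Apply the equality $\hat a(\mathbf n)\hat b(\mathbf n)=\hat D\hat c(\mathbf n)^{-1}$ to $\mathbf e'$ and divide by $\theta\varphi(\mathbf e')$. We obtain
$$\rho\,\hat a(\mathbf n)\,\mathbf e=\mathbf p+\varepsilon\tag{3}$$
for some nonzero scalar $\rho$. The vectors $\mathbf e$ and $\mathbf p$ do not depend on $\mathbf n$.

**Step 2: removing the unipotent part.** Write $\mathbf e=\sum_\alpha\mathbf e_\alpha$ and $\mathbf p=\sum_\alpha\mathbf p_\alpha$ according to the primary components of $\hat a$. Take a character $\alpha$ with $\mathbf p_\alpha\ne0$, and put $\mathbf f=\hat a_u(\mathbf n)\mathbf e_\alpha$. By (3),
$$\rho\,\alpha(\mathbf n)\,\mathbf f=\mathbf p_\alpha+\varepsilon.\tag{4}$$
Let $f_j$ and $p_j$ be the coordinates of $\mathbf f$ and $\mathbf p_\alpha$, and fix $i$ with $p_i\ne0$. For large $\kappa$, Equation (4) implies that $f_i\ne0$ and
$$f_j/f_i-p_j/p_i=\varepsilon\qquad\text{for all }j.$$
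The left-hand side is a constant or a fixed rational function of $x$, so its height is $O(\log H)$. By (H2), it is zero once $\kappa$ is large enough. Thus $\mathbf e_\alpha\ne0$ and
$$\hat a_u(\mathbf n)\,\mathbf e_\alpha\in K\mathbf p_\alpha.\tag{5}$$

For the diagonalisable type, condition (5) does not depend on $\mathbf n$. For the cyclic type it is a system of polynomial equations in $x$. If this system has finitely many solutions, we add the corresponding planes to $E$. So we may assume that (5) holds on all of $\mathbb Z^r$.

At the origin, (5) gives $\mathbf e_\alpha=t_\alpha\mathbf p_\alpha$ for a constant $t_\alpha\ne0$. Hence $\hat a_u$ preserves the line $K\mathbf p_\alpha$, and being unipotent it fixes $\mathbf p_\alpha$. Therefore $K\mathbf p_\alpha$ is invariant under $\hat a$, and (4) becomes
$$\rho\,\alpha(\mathbf n)\,t_\alpha=1+\varepsilon.\tag{6}$$

**Step 3: applying Baker's theorem.** Suppose that $\mathbf p_\alpha$ and $\mathbf p_{\alpha'}$ are nonzero for two distinct characters. Dividing the two instances of (6), we get
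$$\alpha(\mathbf n)/\alpha'(\mathbf n)=t_{\alpha'}/t_\alpha+\varepsilon.$$
The left-hand side is an $S$-unit of height at most $s\,\sigma(\mathbf n)=O(H)$. For large $\kappa$, Theorem 1 gives
$$\alpha(\mathbf n)/\alpha'(\mathbf n)=t_{\alpha'}/t_\alpha.\tag{7}$$
The character $\alpha/\alpha'$ is nontrivial and has torsion-free image. So the solutions of (7), if any, form a coset of rank less than $r$, which is computable by Theorem 3. For the cyclic type this coset is a plane on which $x$ is constant. There are finitely many equations (7), and we add their solutions to $E$.

For $\mathbf n\notin E$, it follows that $\mathbf p=\mathbf p_\alpha$ for a single $\alpha$. By Step 2, the line $K\mathbf p$ is invariant under $\hat a$. ∎

We say that (1) *splits* if $K^k$ is a direct sum of two nonzero subspaces, each invariant under $a$, $b$, $c$ and $D$. In that case (1) is equivalent to a pair of equations of the same type in smaller dimensions. To obtain a splitting, we apply Lemma 9 at all places of $S$.

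**Lemma 10.** *For a non-degenerate equation (1), one can either find a splitting, or compute $\kappa'>0$ and a thin set $E$ such that every solution $\mathbf n\notin E$ satisfies*
$$\sigma(\mathbf n)\le\kappa'\log H.\tag{8}$$

*Proof.* Take $\kappa$ and $E$ that satisfy Lemma 9 for (1) and for the two equations obtained from it by successive rotations. Put $\tau=2kd|S|$ and $\kappa'=\tau^{k^2}\kappa$.

We show that a solution $\mathbf n\notin E$ violating (8) yields a splitting into sums of primary components of the third factor of one of these three equations. There are finitely many such decompositions, so the algorithm can test them all. If none is a splitting, then (8) holds.

After rotating, we may assume that the spread is attained by $c$. By (H1), the function
$$\delta(\gamma,\gamma')=h\bigl(\gamma(\mathbf n)/\gamma'(\mathbf n)\bigr)$$
on characters of $c$ is symmetric and satisfies the triangle inequality. It takes fewer than $k^2$ positive values. Hence for some $L=\tau^j\kappa\log H$ with $0\le j<k^2$, it takes no value in the interval $(L,\tau L]$. As $\tau\ge2$, the relation $\delta\le L$ is an equivalence relation. It has at least two classes because (8) fails.

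Let $\gamma$ and $\gamma'$ be inequivalent. By (H2), there is $v\in S$ such that
$$\log|\gamma(\mathbf n)|_v-\log|\gamma'(\mathbf n)|_v>\tau L/|S|>kdL.$$
List the numbers $\log|\chi(\mathbf n)|_v$ in increasing order, where $\chi$ runs over the characters of $c$. There are at most $k$ of them. So between the numbers for $\gamma'$ and $\gamma$ there is a gap longer than $dL$. Let $I$ be the set of characters above this gap and $J$ the set below it. Then (2) holds, with $\gamma\in I$ and $\gamma'\in J$. By (H2), equivalent characters lie on the same side of the gap.

This construction applies to every ordered pair of inequivalent characters. Consequently each class $Q$ is an intersection of such sets $I$, and it is also an intersection of such sets $J$. By Lemma 9, $V_Q$ is invariant under $b$, and $DV_Q$ is invariant under $a$. Since $\mathbf n$ is a solution,
$$V_Q=b(\mathbf n)c(\mathbf n)V_Q=a(\mathbf n)^{-1}DV_Q=DV_Q.$$
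Thus every $V_Q$ is invariant under $a$, $b$, $c$ and $D$, and $K^k$ is the direct sum of these subspaces. ∎

We can now prove our first main result.

**Theorem 11.** *Let $A,B,C,D$ be nonsingular $k\times k$ matrices over algebraic numbers. The set of all $(x,y,z)\in\mathbb Z^3$ with $A^xB^yC^z=D$ is a finite union of cosets and exponential curves, and it can be computed.*

*Proof.* We use induction on $k$. Maps $\mathbf m\mapsto\mathbf n_0+w\mathbf m$ preserve admissible sets, so we may assume that the equation is non-degenerate.

If Lemma 10 finds a splitting, we solve the two smaller equations and intersect their solution sets by Lemma 7. So assume that (8) holds outside a computable thin set $E$.

When one unknown is fixed, Proposition 4 computes the solutions. This gives all solutions in $E$. It also shows that we are done whenever one unknown is confined to a computable finite set for all solutions outside $E$.

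Call a matrix *primary* if it has only one eigenvalue. If $A$ has distinct eigenvalues $\alpha$ and $\alpha'$, then $h(\alpha/\alpha')>0$ by non-degeneracy, and (8) gives $|x|=O(\log H)$ outside $E$. The same applies to $B$ and $C$. If none of the three is primary, then $H=O(\log H)$, so $H$ is bounded and we are done.

In the remaining cases we rotate the equation so that $B=\beta U$ with $U$ unipotent. Let $P_\alpha$ and $Q_\gamma$ be the projections onto the primary components of $A$ and $C$, indexed by their eigenvalues. Put $D_{\alpha\gamma}=P_\alpha DQ_\gamma$. The equation $B^y=A^{-x}DC^{-z}$ is equivalent to the system
$$P_\alpha U^yQ_\gamma=\alpha^{-x}\beta^{-y}\gamma^{-z}\,A_u^{-x}D_{\alpha\gamma}C_u^{-z}\qquad\text{for all }\alpha,\gamma.\tag{9}$$
If $D_{\alpha\gamma}\ne\mathbf O$, we apply the functional from Proposition 5(1) to (9). This gives a computable polynomial $p_{\alpha\gamma}$ such that every solution satisfies
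$$\alpha^{-x}\beta^{-y}\gamma^{-z}=p_{\alpha\gamma}(y).\tag{10}$$
We may assume that these polynomials are nonzero, since otherwise there are no solutions. Up to rotation, there are three cases.

**Case 1: only $B$ is primary.** Outside $E$ we have $|x|,|z|=O(\log H)$. If $\beta\ne1$, then $h(\beta)>0$, and taking determinants gives $|y|=O(1+|x|+|z|)$. Then $H$ is bounded. So let $\beta=1$. We may also assume that $U\ne\mathbf I$, since otherwise Proposition 4 applies.

For a pair with $D_{\alpha\gamma}=\mathbf O$, Equation (9) is polynomial in $y$. It either confines $y$ to a finite set or holds identically, and we assume the latter. For the other pairs, (9) and (10) give
$$\frac{P_\alpha U^yQ_\gamma}{p_{\alpha\gamma}(y)}=A_u^{-x}D_{\alpha\gamma}C_u^{-z}.$$
For large solutions outside $E$ we have $H=2+|y|$, and the entries on the right have height $O(\log\log H)$. If some entry on the left is a nonconstant function of $y$, then (H3) bounds $H$. So assume that each left-hand side is a constant matrix $R_{\alpha\gamma}$. The original equation is now equivalent to
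$$A_u^{-x}D_{\alpha\gamma}C_u^{-z}=R_{\alpha\gamma},\qquad\alpha^{-x}\gamma^{-z}=p_{\alpha\gamma}(y)\qquad\text{whenever }D_{\alpha\gamma}\ne\mathbf O.\tag{11}$$
This equivalence holds for all $x,z\in\mathbb Z$ and all *rational* $y$.

Since $U^y=\sum p_{\alpha\gamma}(y)R_{\alpha\gamma}$ and $U\ne\mathbf I$, some $p_{\alpha\gamma}$ is nonconstant. Let $p\in\mathbb Q[X]$ be the norm from $K$ to $\mathbb Q$ of the product of all the $p_{\alpha\gamma}$. For every solution, the numerator and denominator of $p(y)$ involve only primes from a computable finite set.

Suppose that $p$ has two distinct roots $y_0$ and $y_1$. Enlarge $K$ and $S$ so that all roots of $p$ are $S$-integers, and its leading coefficient and the primes just mentioned are $S$-units. For an integer solution, $y-y_0$ and $y-y_1$ are $S$-integers that divide an $S$-unit, so they are $S$-units. Their difference is a nonzero constant. By Theorem 2, $y$ lies in a computable finite set.

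Otherwise $p$ has a single root $y_0$, which is rational. Every $p_{\alpha\gamma}(y)$ is then a constant times a power of $u=y-y_0$. For every solution, $u$ belongs to a computable finitely generated group $\Gamma\subseteq\mathbb Q^*$. By Theorem 3 and Proposition 4, we can compute the set of triples $(x,z,u)\in\mathbb Z^2\times\Gamma$ that satisfy (11). It is empty or a coset of a subgroup.

We claim that such a triple is determined by $z$. If $(x,y,z)$ and $(x',y',z)$ both satisfy (11), then $A^{x-x'}=U^{y'-y}$ is unipotent. Since $A$ is not primary and the equation is non-degenerate, $x=x'$. Since $U\ne\mathbf I$, also $y=y'$.

Hence there is at most one triple, or the triples are
$$(x_0+x_1t,\ z_0+z_1t,\ u_0\lambda^t),\qquad t\in\mathbb Z,$$
with $z_1\ne0$ and $\lambda\in\mathbb Q^*$. After separating even and odd $t$, and changing the sign of $t$ if necessary, we have $\lambda\ge1$.

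It remains to impose the condition $y_0+u_0\lambda^t\in\mathbb Z$. For $\lambda=1$ we get a coset or the empty set. For $\lambda>1$, a prime in the numerator of $\lambda$ gives a lower bound on $t$. If $\lambda$ is not an integer, a prime in its denominator gives an upper bound. If $\lambda$ is an integer, the condition is ultimately periodic in $t$, and we get finitely many points and exponential curves.

**Case 2: $B$ and $C$ are primary, and $A$ is not.** Let $\gamma$ be the eigenvalue of $C$. Then $D_{\alpha\gamma}=P_\alpha D\ne\mathbf O$, so (10) holds for every eigenvalue $\alpha$ of $A$. Let $m_\alpha$ be its multiplicity. Taking determinants in the original equation, we obtain
$$\prod_\alpha p_{\alpha\gamma}(y)^{m_\alpha}=(\det D)^{-1}.$$
This confines $y$ to a finite set unless all the $p_{\alpha\gamma}$ are constant. If they are, then (10) prescribes the value of $(\alpha/\alpha')^x$ for two distinct eigenvalues of $A$. This leaves at most one value of $x$, which we can compute.

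**Case 3: all three matrices are primary.** Let $\alpha,\beta,\gamma$ be their eigenvalues. For every solution, the number $\zeta=\alpha^x\beta^y\gamma^z$ satisfies $\zeta^k=\det D$. There are at most $k$ possible values of $\zeta$, and each defines a computable coset or the empty set. By Lemma 7, it suffices to solve $A_u^xB_u^yC_u^z=D/\zeta$ for each of them. So we may assume that $A,B,C$ are unipotent.

If one of the pairs $(A,B)$, $(B,C)$ and $(A,DCD^{-1})$ commutes, then after a rotation two adjacent factors commute, and Proposition 4 applies. Suppose that none does.

By Proposition 5(2), applied to $A^{-x}DC^{-z}=B^y$, all solutions in $K^3$ satisfy $x=f(y)$ and $z=g(y)$ for computable polynomials $f,g$. Substituting these into the equation either confines $y$ to a finite set or gives an identity. In the latter case, $(f(y),y,g(y))$ is a solution for every $y\in K$.

The same argument for the rotated equations shows that $y$ is a polynomial function of $x$, and also of $z$, on all solutions. Thus $f$ and $g$ have polynomial left inverses, so both have degree one. The integer solutions are the integer points of a line, and they form a computable coset or the empty set. ∎

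**Corollary 12.** *The ABC-D problem is decidable in every dimension over algebraic numbers.*

*Proof.* Replace singular factors by $\mathbf I$, and apply Theorem 11 and Lemma 7. ∎

For diagonalisable matrices we can allow any number of unknowns.

**Theorem 13.** *The solution set of an equation (1) of diagonalisable type is a finite union of cosets in $\mathbb Z^r$, and it can be computed.*

*Proof.* We use induction on $k+r$. The case $r=0$ is trivial, and we may assume that the equation is non-degenerate. If Lemma 10 finds a splitting, we solve two equations of smaller dimension and intersect their solution sets.

Otherwise we have a thin set $E$ outside which (8) holds. We find the solutions in $E$ by restricting to its cosets and using induction. For the other solutions, $H-2=\sigma(\mathbf n)\le\kappa'\log H$, which gives a computable bound on $\sigma(\mathbf n)$.

Suppose that one of $a,b,c$ has two distinct characters $\chi,\chi'$. By (H1), the quotient $\chi(\mathbf n)/\chi'(\mathbf n)$ lies in a computable finite set. By non-degeneracy and Theorem 3, this confines $\mathbf n$ to a computable thin set, and induction applies again.

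If each of $a,b,c$ has only one character, then all three factors are scalar, and Theorem 3 solves the equation. ∎

**Corollary 14.** *Let each of $\mathcal G_1,\mathcal G_2,\mathcal G_3$ be a finite set of commuting diagonalisable matrices over algebraic numbers. It is decidable whether a given nonsingular matrix belongs to the product of the three monoids that they generate. If the generators are nonsingular, the same holds for the three groups.*

*Proof.* Discard singular generators, give each remaining generator its own unknown, and apply Theorem 13. For monoids, use integer programming to test whether a solution coset meets $\mathbb N^r$. ∎

*Remark.* Constant nonsingular matrices between the factors can be removed by conjugation. Put $U(e)=\left(\begin{smallmatrix}1&e\\0&1\end{smallmatrix}\right)$ and $G(\xi)=\left(\begin{smallmatrix}\xi&0\\0&1\end{smallmatrix}\right)$. Then
$$G(\xi)\,U(e_1)\,G(\eta/\xi)\,U(e_2)\,G(1/\eta)=U(e_1\xi+e_2\eta).$$
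So the classical unit equation of Theorem 2 is a two-dimensional instance of Theorem 13.

## 5 The ABCD-Z problem in dimension two

The obstacle noted in [4] for general $2\times2$ matrices is an equation with four $S$-unit terms. This equation has a special form that allows it to be factorised. Its purely exponential case can also be treated by effective results on curves in tori [6, Section 5.4].

**Theorem 15.** *Given $2\times2$ matrices $A,B,C,D$ over algebraic numbers, it is decidable whether $A^jB^mC^nD^\ell=\mathbf O$ for some $j,m,n,\ell\in\mathbb N$.*

*Proof.* If one of the matrices is nilpotent, there is a solution. Otherwise every singular matrix has the form $\mathbf p\mathbf q^\top$, and its positive powers are nonzero multiples of it. A product is then zero exactly when it has two successive singular factors $\mathbf p\mathbf q^\top$ and $\mathbf p'\mathbf q'^\top$ with positive exponents such that $\mathbf q^\top N\mathbf p'=0$. Here $N$ is the product of the at most two nonsingular powers between them. So it suffices to decide equations
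$$\mathbf u^\top B^mC^n\mathbf v=0$$
in which $B$ and $C$ are nonsingular, and possibly equal to $\mathbf I$.

By the Jordan form, $B^m$ is a nonzero multiple of $B_0+\xi B_1$ for constant matrices $B_0,B_1$, where either $\xi=m$, or $\xi=\beta^m$ with $\beta\neq0$. Define $\eta=n$ or $\eta=\gamma^n$ in the same way for $C$. The equation becomes
$$e_1\xi\eta+e_2\xi+e_3\eta+e_4=0.\tag{12}$$
By Theorem 3, we can decide whether $\xi$ or $\eta$ takes a given value. Once one of them is fixed, (12) is linear in the other. So we are done whenever one of them is confined to a computable finite set.

If $e_1e_4=e_2e_3$, the left-hand side of (12) is a product of an affine function of $\xi$ and an affine function of $\eta$, and we test each of them. Assume that $e_1e_4\ne e_2e_3$. Choose $K$ and $S$ so that $e_2e_3-e_1e_4$, the nonzero $e_i$ and the bases $\beta,\gamma$ are $S$-units. If $e_1\ne0$, then (12) is equivalent to
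$$(e_1\xi+e_3)(e_1\eta+e_2)=e_2e_3-e_1e_4.\tag{13}$$
Both factors are $S$-integers, so both are $S$-units.

**Case 1: $\xi=m$ and $\eta=n$.** If $e_1=0$, the equation is linear and reduces to integer programming. Otherwise one factor in (13) has bounded complex absolute value, which bounds $m$ or $n$.

**Case 2: $\xi=\beta^m$ and $\eta=\gamma^n$.** If $e_1e_3\ne0$, then $(e_1\xi+e_3)-e_1\xi=e_3$ is a unit equation, and Theorem 2 confines $\xi$ to a finite set. If $e_1e_2\ne0$, the same holds for $\eta$. If $e_1=0$ and $e_4\ne0$, then (12) is itself a unit equation. In the remaining cases (12) has exactly two terms, and Theorem 3 and integer programming apply.

**Case 3: $\xi=m$ and $\eta=\gamma^n$.** The other mixed case is symmetric. If $e_1e_2\ne0$, then $\eta$ is confined to a finite set as in Case 2. Otherwise exactly one of $e_1,e_2$ is zero, and (12) reads $m=f_0+f_1\lambda^n$ with $\lambda=\gamma^{\pm1}$. In the notation of the remark above, this is equivalent to
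$$G(1/\lambda)^n\;U(1)^m\;\bigl(U(-f_0)G(\lambda)U(f_0)\bigr)^n=U(f_0+f_1).$$
We solve this by Theorem 11 with three independent exponents. By Lemma 7, we can then intersect the solution set with the plane $x=z$ and test whether it meets $\mathbb N^3$. ∎

## 6 Beyond three factors

By [4], extending Corollary 12 to all singular targets would solve the Skolem problem. The same is true of adding one more factor.

**Proposition 16.** *The Skolem problem of depth $k$ over $\mathbb Q$ reduces to the solvability of $A_1^{x_1}A_2^{x_2}A_3^{x_3}A_4^{x_4}=D$ over $\mathbb N$, for nonsingular rational matrices of dimension at most $k+3$.*

*Proof.* After checking and discarding finitely many terms, we can write the sequence as $u_n=\mathbf u^\top M^n\mathbf v$, with $M$ nonsingular of dimension at most $k$. Put
$$G=\begin{pmatrix}1&0&0\\0&M&0\\0&0&1\end{pmatrix},\qquad U=\begin{pmatrix}1&\mathbf u^\top&0\\0&\mathbf I&0\\0&0&1\end{pmatrix},\qquad W=\begin{pmatrix}1&0&0\\0&\mathbf I&\mathbf v\\0&0&1\end{pmatrix}.$$
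The matrix $G^nWG^{-n}$ is obtained from $W$ by replacing $\mathbf v$ with $M^n\mathbf v$. It commutes with $U$ exactly when $u_n=0$. So $u_n=0$ is equivalent to
$$G^n\,W\,G^{-n}\,U\,G^n\,W^{-1}\,G^{-n}=U.$$
Let $T_1=\mathbf I$, $T_2=W$, $T_3=WU$ and $T_4=WUW^{-1}$, and put $A_i=T_iG^{(-1)^{i-1}}T_i^{-1}$. The equation becomes $A_1^nA_2^nA_3^nA_4^n=UT_4^{-1}$.

To force four independent exponents to be equal, append the diagonal entries $2$, $3/2$, $5/3$ and $1/5$ to $A_1,\dots,A_4$, and append $1$ to the target. ∎

Finally, Theorems 11 and 13 have no common generalisation to arbitrary commuting blocks. König, Lohrey and Zetzsche [12] proved undecidability for products of four commutative subgroups of a nilpotent group. A small change to their use of the Heisenberg group gives three.

**Proposition 17.** *Membership in a product of three finitely generated commutative monoids of unitriangular integer matrices is undecidable.*

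*Proof.* Let $X$, $Y$ and $Z$ be the $3\times3$ unitriangular matrices whose only nonzero entry above the diagonal is a $1$ in position $(1,2)$, $(2,3)$ and $(1,3)$, respectively. Then $X$ and $Z$ commute. Direct multiplication shows that
$$\bigl(X^{m}Z^{-u}\bigr)\cdot Y^{m'}\cdot(YX)^{-m''}=\mathbf I$$
holds exactly when $m=m'=m''$ and $m^2=2u-m$. For each $m\in\mathbb N$ there is a unique such $u\in\mathbb N$.

Take a direct sum of copies of this equation. The unknowns $m_i$ and their squares $2u_i-m_i$ are then linear forms in the exponents of the first block. Any linear equation in these exponents can be imposed by a further $2\times2$ unitriangular summand, on which the other two blocks act trivially.

By introducing new unknowns and using $2mn=(m+n)^2-m^2-n^2$, every Diophantine equation over $\mathbb N$ becomes a system of linear equations in unknowns and their squares. The claim follows from the undecidability of Hilbert's tenth problem [16]. ∎
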